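\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathsf D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bn}{\mathbf n}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

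\begin{document}
\title[Perturbations of a polyharmonic operator in two dimensions]
{A maximal class of perturbations of a polyharmonic operator determined by Cauchy data in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30; 35J40}
\keywords{Inverse boundary value problem; polyharmonic operator; Cauchy data; uniqueness; non-uniqueness.}

\begin{abstract}
We consider operators $\partial^m\db^m+\sum A_{j,k}\partial^j\db^k$, $m\ge2$, on a bounded Lipschitz domain in the plane. If the indices range over the full square $0\le j,k\le m$ and the coefficients lie in $L^p$, $p>2$, we prove that the Cauchy data determine the operator up to gauge. For $m\ge3$ this range is maximal: once the single term $\partial^{m+1}$ is also allowed, uniqueness up to gauge fails for smooth, compactly supported coefficients.
\end{abstract}
\maketitle

\section{Introduction}

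\noindent Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. We write $z=x_1+ix_2$, $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\db=\frac12(\partial_{x_1}+i\partial_{x_2})$. Up to a constant factor, every lower order perturbation of $\Delta^m$ has the form
\begin{equation}\label{op}
\cL=\sum_{(j,k)\in\cI}A_{j,k}\,\partial^j\db^k,\qquad A_{m,m}=1,\qquad m\ge2,
\end{equation}
where the coefficients are complex valued and $j+k<2m$ for all $(j,k)\in\cI$ other than $(m,m)$. Such operators occur in plate theory and in conformal geometry; see \cite{GGS}.

The set of Cauchy data of $\cL$ is
\[
\mathcal C(\cL)=\{u+H^{2m}_0(\Omega):\ u\in H^{2m}(\Omega),\ \cL u=0\}\subset H^{2m}(\Omega)/H_0^{2m}(\Omega).
\]
For a smooth boundary this amounts to the traces $\partial_\nu^lu|_{\partial\Omega}$, $0\le l<2m$, of all solutions. We call $\cL$ and $\tL$ \emph{gauge equivalent} if $\tL=g\cL g^{-1}$ for some $g\in1+H_0^{2m}(\Omega)$ without zeros. Gauge equivalent operators have the same Cauchy data. We ask for which index sets $\cI$ the converse holds.

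In two dimensions, Ikehata \cite{Ik} proved uniqueness for $\Delta^2+V$ with small $V$. The work closest to ours is that of Bansal, Krishnan and Pattar \cite{BKP}. They proved uniqueness when the perturbation contains only indices $j,k\le m-1$, assuming that $\Omega$ is smooth and simply connected, that $A_{j,k}\in W^{j+k+1,p}(\Omega)$ with $p>2$, and that the coefficients and some of their normal derivatives are known on $\partial\Omega$. They point out that terms with $k=m$ enter a transport equation, which obstructs their method.

In dimensions $n\ge3$, first order perturbations were recovered by Krupchyk, Lassas and Uhlmann \cite{KLU}, and anisotropic perturbations of order up to $m$ were studied by Bhattacharyya, Krishnan and Sahoo \cite{BKS}. Sahoo and Salo \cite{SS} treated the linearized problem for higher order perturbations, where the gauge appears.

For second order operators the problem goes back to Calder\'on \cite{C} and Sylvester and Uhlmann \cite{SU}. The planar conductivity problem was solved by Nachman \cite{N} and Astala and P\"aiv\"arinta \cite{AP}. Bukhgeim \cite{Buk} recovered a potential, and his method was extended to first order terms and systems in \cite{GT,AGTU}. Potentials in $L^p$, $p>1$, were recently treated by C\^arstea and Wang \cite{CW} and by Feizmohammadi \cite{F}.

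In this paper we show that the natural index set is the full square
\[
\cI_m=\{(j,k):0\le j,k\le m\},
\]
and we write $\cI_m'=\cI_m\setminus\{(m,m)\}$. Our uniqueness proof does not use stationary phase. We show that the map which matches solutions having the same Cauchy data is local, and then test it on complex geometric optics (CGO) solutions with linear phase. The idea of studying this map by continuing a mixed Green kernel also appears in the preprint \cite{OAI} on the anisotropic Calder\'on problem; see \cite{LLS} for an earlier use of a correspondence between solutions. Our counterexample is built by an iteration in the spirit of Nash \cite{Nash}, in which an error is cancelled by the averaged effect of fast oscillations. As in the counterexamples to unique continuation of Pli\'s \cite{P}, we exploit the splitting of a multiple characteristic by a lower order term.

Our two main results are the following.

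\begin{theorem}\label{MT}
Let $m\ge2$ and $p>2$. Let $\cL,\tL$ be of the form \eqref{op} with $\cI=\cI_m$ and coefficients $A_{j,k},\tilde A_{j,k}\in L^p(\Omega)$. If $\mathcal C(\cL)=\mathcal C(\tL)$, then $\cL$ and $\tL$ are gauge equivalent. If moreover $A_{m,m-1}=\tilde A_{m,m-1}$, then $\cL=\tL$.
\end{theorem}

The last assertion contains the theorem of \cite{BKP}, with no differentiability, boundary or topological hypothesis. It also covers every perturbation of order at most $m$.

\begin{theorem}\label{NU}
Let $m\ge3$. There are operators $\cL,\tL$ of the form \eqref{op} with $\cI=\cI_m\cup\{(m+1,0)\}$ and lower order coefficients in $C_c^\infty(\Omega)$ such that
\[
\mathcal C(\cL)=\mathcal C(\tL)\qquad\text{and}\qquad A_{m+1,0}\not\equiv\tilde A_{m+1,0}.
\]
\end{theorem}

These two operators are not gauge equivalent, because conjugation does not change their coefficients of $\partial^{m+1}$. Call $\cI$ a \emph{lower set} if, together with $(j,k)$, it contains all $(j',k')$ with $0\le j'\le j$ and $0\le k'\le k$. These are the index sets for which the class \eqref{op} is gauge invariant. A lower set which strictly contains $\cI_m$ contains $(m+1,0)$ or $(0,m+1)$, and the reflection $z\mapsto\bar z$ exchanges the two cases. We therefore obtain the following.

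\begin{cor}
Let $m\ge3$ and let $\cI\supset\cI_m$ be a lower set. The Cauchy data determine the operators \eqref{op} with coefficients in $C^\infty(\overline\Omega)$ up to gauge if and only if $\cI=\cI_m$.
\end{cor}

We do not prove Theorem \ref{NU} for $m=2$. Also, our examples use the terms of order $2m-1$ in $\cI_m$, so they do not decide whether uniqueness holds among perturbations of total order at most $m+1$.

The CGO solutions needed for Theorem \ref{MT} are given by the next theorem. We may assume $p<\infty$. Extend the lower order coefficients by zero, fix concentric discs with $\Omega\Subset D_0\Subset D$, and fix $q<\infty$ with $1/p+1/q<1/2$. Put $\sD u=(\partial^j\db^ku)_{(j,k)\in\cI_m'}$.

\begin{theorem}\label{CGO}
Let $\cL$ be as in Theorem \ref{MT}, and let $a\in W^{m,p}_{\rm loc}(\C)$ solve
\begin{equation}\label{transport}
\sum_{k=0}^mA_{m,k}\db^ka=0 .
\end{equation}
For small $h>0$ there are solutions $u_h\in H^{2m}(D)$ of $\cL u_h=0$ with $\|e^{-z/h}\sD u_h\|_{L^q(D)}=O(h^{-m})$ such that, for $(j,k)\in\cI_m'$ and $h\to0$,
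\[
h^{\max(j,k)}e^{-z/h}\partial^j\db^ku_h\longrightarrow
\begin{cases}\db^ka,&k\le j,\\0,&k>j,\end{cases}\qquad\text{in }L^q(D_0).
\]
\end{theorem}

\section{CGO solutions}

\noindent In this section and the next, $\cL$ and $\tL$ are as in Theorem \ref{MT}. We start from the weighted $L^2$ identity behind H\"ormander's estimates for $\db$. For smooth real $\psi$ put $\mathsf a=e^\psi\partial e^{-\psi}$ and $\mathsf b=e^\psi\db e^{-\psi}$. For $F\in C_c^\infty$,
\begin{equation}\label{comm}
\|\mathsf bF\|_2^2-\|\mathsf b^*F\|_2^2=\frac12\int\Delta\psi\,|F|^2 .
\end{equation}
Moreover $\db|F|^2=\bar F\,\mathsf bF-F\,\overline{\mathsf b^*F}$, so $|\nabla|F||\le|\mathsf bF|+|\mathsf b^*F|$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|F\|_q\le C\|F\|_2^{2/q}\big(\|\mathsf bF\|_2+\|\mathsf b^*F\|_2\big)^{1-2/q}.
\end{equation}
Both formulas also hold for $\mathsf a$.

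\begin{lemma}\label{carleman}
Let $\varphi$ be real and harmonic in an open set $O\subset D$, and let $w\in H^{2m}$ have compact support in $O$. Then $\|e^\varphi\sD w\|_q\le C\|e^\varphi\cL w\|_2$, with $C$ independent of $O,\varphi,w$. Consequently, an $H^{2m}_{\rm loc}$ solution of $\cL u=0$ in a connected open subset of $D$ which vanishes on a disc vanishes identically.
\end{lemma}

\begin{proof}
Take $\psi=\varphi+\lambda|z|^2$, $\lambda\ge1$. By \eqref{comm} and \eqref{GN}, $\|F\|_2+\|F\|_q\le C\lambda^{-1/q}\|\mathsf bF\|_2$, and likewise for $\mathsf a$. Iterating,
\[
\|e^\psi\sD w\|_q\le C\lambda^{-1/q}\|e^\psi\partial^m\db^mw\|_2 .
\]
For a fixed large $\lambda$, H\"older's inequality lets us absorb the lower order terms. This proves the estimate.

Suppose $u$ is a solution near $\overline{B(z_1,2r)}$ and vanishes near $z_1$. Apply the estimate with $\varphi=-n\log|z-z_1|$ to $\chi u$, where $\chi\in C_c^\infty(B(z_1,2r))$ equals $1$ on $B(z_1,r)$. Letting $n\to\infty$ gives $u=0$ on $B(z_1,r)$. The last assertion follows by connectedness.
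\end{proof}

\begin{lemma}\label{green}
For each $\eta\in\R^2$ there is a bounded linear map $G_\eta:L^2(D)\to H^{2m}(D)$ such that $\cL G_\eta f=f$, $G_\eta\cL w=w$ for $w\in H_0^{2m}(D)$, and, uniformly in $\eta$,
\[
\|e^{\eta\cdot x}\sD G_\eta f\|_{L^q(D)}\le C\|e^{\eta\cdot x}f\|_{L^2(D)} .
\]
\end{lemma}

\begin{proof}
Take $\psi=\eta\cdot x-\lambda|z|^2$ on $\C$. After a translation, $\mathsf a=\partial+\lambda\bar z$ and $\mathsf b=\db+\lambda z$. These operators lower the two indices of the complex Hermite basis of $L^2(\C)$. Hence the right inverse $\mathsf a^{-1}=\mathsf a^*(\mathsf a\mathsf a^*)^{-1}$ has norm $(2\lambda)^{-1/2}$ on $L^2$, and it commutes with $\mathsf b$ and with the analogous $\mathsf b^{-1}$. By \eqref{comm} and \eqref{GN}, both inverses map $L^2$ to $L^q$ with norm $O(\lambda^{-1/q})$. Thus $u=e^{-\psi}\mathsf a^{-m}\mathsf b^{-m}e^\psi f$ satisfies
\[
\partial^m\db^mu=f,\qquad\|e^\psi\sD u\|_q\le C\lambda^{-1/q}\|e^\psi f\|_2 .
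\]
For a fixed large $\lambda$, a Neumann series and interior regularity give a right inverse $R_\eta:L^2(D)\to H^{2m}(D)$ of $\cL$ which obeys the required bound.

By Lemma \ref{carleman}, $\cL$ is injective on $H_0^{2m}(D)$ and has closed range. Let $\Pi$ be the orthogonal projection onto this range in $L^2(D,e^{2\eta\cdot x}dx)$. Then $G_\eta=\cL^{-1}\Pi+R_\eta(1-\Pi)$ has all the stated properties.
\end{proof}

\begin{lemma}\label{hardy}
For $u\in H^{2m}(D)$ and $(j,k)\in\cI_m'$,
\[
\|e^{\eta\cdot x}\partial^j\db^ku\|_{L^q(D_0)}\le C(1+|\eta|)^{\max(j,k)-m}\|e^{\eta\cdot x}\sD u\|_{L^q(D)} .
\]
\end{lemma}

\begin{proof}
For compactly supported $v$, integrating $\eta\cdot\nabla(e^{q\eta\cdot x}|v|^q)$ gives $|\eta|\|e^{\eta\cdot x}v\|_q\le\|e^{\eta\cdot x}\nabla v\|_q$. If $j,k<m$, then $\partial^{j+1}\db^ku$ and $\partial^j\db^{k+1}u$ are components of $\sD u$. Using nested cutoffs and induction on $l=0,\dots,m$, we obtain the estimate with exponent $-\min(l,m-\max(j,k))$ on the $l$-th of a decreasing sequence of discs.
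\end{proof}

\begin{lemma}\label{amplitudes}
Equation \eqref{transport} has solutions $a_1,\dots,a_m\in W^{m,p}_{\rm loc}(\C)$ such that the $m\times m$ matrix $(\db^ka_l)_{k<m,\,l\le m}$ is invertible almost everywhere.
\end{lemma}

\begin{proof}
Write \eqref{transport} as $\db\mathbf a=\mathcal A\mathbf a$ for $\mathbf a=(\db^ka)_{k<m}$. Outside $\Omega$, $\mathcal A$ equals a constant nilpotent matrix $J$. Putting $\mathbf a=e^{\bar zJ}\mathbf b$ gives $\db\mathbf b=\mathcal B\mathbf b$, where $\mathcal B\in L^p$ is supported in $\overline\Omega$. Let $\db^{-1}$ be the Cauchy transform. The operator $\db^{-1}\mathcal B$ is compact on $C(\overline D;\C^m)$, so the range of $1-\db^{-1}\mathcal B$ has finite codimension. Hence for each coordinate vector $\mathbf e_l$ there are a polynomial $P_l\ne0$ and a solution $\mathbf b_l=P_l(z)\mathbf e_l+\db^{-1}(\mathcal B\mathbf b_l)$ on $\C$. Their determinant $W$ is asymptotic to $\prod P_l$ at infinity and satisfies $\db W=(\operatorname{tr}\mathcal B)W$. So $We^{-\db^{-1}\operatorname{tr}\mathcal B}$ is a nonzero entire function.
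\end{proof}

\noindent\textbf{Proof of Theorem \ref{CGO}.} Choose smooth $a_\epsilon\to a$ in $W^{m,p}(D)$. Then
\[
h^me^{-z/h}\cL(e^{z/h}a_\epsilon)=\sum_kA_{m,k}\db^ka_\epsilon+O_\epsilon(h)\quad\text{in }L^2(D).
\]
Let $\epsilon=\epsilon(h)\to0$ so slowly that this tends to zero and $h\|a_\epsilon\|_{C^{2m}}\to0$. With $\eta=(-1/h,0)$, put $u_h=e^{z/h}a_\epsilon-G_\eta\cL(e^{z/h}a_\epsilon)$. The first term has the stated bound and limits. The second is negligible by Lemmas \ref{green} and \ref{hardy}.\qed

\section{Proof of uniqueness of coefficients}

\noindent Assume $\mathcal C(\cL)=\mathcal C(\tL)$, and let $\mathcal S,\tilde{\mathcal S}$ be the kernels of $\cL,\tL$ in $H^{2m}(D)$. For each $u\in\mathcal S$ there is $Tu\in\tilde{\mathcal S}$ with $Tu-u\in H_0^{2m}(\Omega)$. It is unique by Lemma \ref{carleman}, and by symmetry $T$ is a linear bijection. Since $\tL(Tu-u)=(\cL-\tL)u$, Lemmas \ref{carleman} and \ref{hardy} give
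\begin{equation}\label{Tbound}
(1+|\eta|)^m\|e^{\eta\cdot x}Tu\|_{L^q(D_0)}+\|e^{\eta\cdot x}\sD Tu\|_{L^q(D)}\le C\|e^{\eta\cdot x}\sD u\|_{L^q(D)} .
\end{equation}
By elliptic regularity, solutions lie in $W^{2m,p}_{\rm loc}$. In particular $\sD u\in C^\alpha_{\rm loc}$, where $\alpha=1-2/p>2/q$.

\begin{prop}\label{local}
If $u\in\mathcal S$, $x_0\in D_0$ and $\sD u(x_0)=0$, then $Tu(x_0)=0$.
\end{prop}

\begin{proof}
We may take $x_0=0$. Put $K_\eta=T(G_0-G_\eta)$. Then $K_\eta\cL w=0$ for $w\in H_0^{2m}(D)$. If $|\eta-\eta'|\le1$, the two weights are comparable on $D$. So by \eqref{Tbound}, $v=(K_\eta-K_{\eta'})f$ satisfies
\begin{equation}\label{step}
(1+|\eta|)^m\|e^{\eta\cdot x}v\|_{L^q(D_0)}+\|e^{\eta\cdot x}\sD v\|_{L^q(D)}\le C\|e^{\eta\cdot x}f\|_2 .
\end{equation}

\emph{Step 1: continuation to half-planes.} Let $|\omega|=1$ and let $f$ be supported in $\{\omega\cdot x\le s\}$. By \eqref{step} and interior regularity, $K^\omega f=\lim_{n\to\infty}K_{n\omega}f$ exists in $H^{2m}_{\rm loc}(D\cap\{\omega\cdot x>s\})$. It is annihilated by $\tL$. It equals $G_0f$ outside $\overline\Omega$, because $G_{n\omega}f\to0$ in this half-plane. A nonempty intersection of two open half-planes is convex and unbounded, so if it meets $D$ it meets $D\setminus\overline{D_0}$. By unique continuation, the functions $K^\omega f$ obtained from different half-planes agree where both are defined.

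\emph{Step 2: a local formula for $T$.} If $f$ vanishes near $0$, cut it along the diagonals into four pieces $f_\omega$, where $\omega=(\pm1,0),(0,\pm1)$ and $\omega\cdot x\le-|x|/2$ on the support of $f_\omega$. Define the germ $\mathcal Kf=\sum_\omega K^\omega f_\omega$ at $0$. It is linear in $f$. By Step 1, $\mathcal Kf=K^{\omega'}f$ whenever $f$ is supported in some $\{\omega'\cdot x\le s\}$ with $s<0$. A fine partition of unity now shows that $\mathcal K\cL w=0$ if $w\in H^{2m}$ has compact support in $D\setminus\{0\}$. Hence $\mathcal K\cL(\chi u)$ is the same for all $\chi\in C_c^\infty(D)$ which equal $1$ near $0$.

To compute this germ, take $\chi=1$ near $\overline{D_0}$. Split $\cL(\chi u)$ into finitely many pieces, each separated from $\overline{D_0}$ by a line. By Step 1 the germ extends to a solution for $\tL$ in $D_0$, and this solution equals $G_0\cL(\chi u)=u$ outside $\overline\Omega$. By unique continuation, $\mathcal K\cL(\chi u)=Tu$.

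\emph{Step 3: the estimate.} Now let $\chi$ be a standard cutoff, equal to $1$ on $B(0,r)$ and supported in $B(0,2r)$, and put $f=\cL(\chi u)$. Fix $\eta_0$ with $|\eta_0|=1/r$. Since $K_{\eta_0}f=0$, Step 2 and unique continuation give
\[
Tu=\sum_\omega\lim_{n\to\infty}(K_{n\omega}-K_{\eta_0})f_\omega\qquad\text{in }B(0,r/4).
\]
Move $\eta$ in $O(1/r)$ steps along the circle $|\eta|=1/r$ from $\eta_0$ to $\omega/r$, and then outwards along the ray. By \eqref{step},
\[
\|Tu\|_{L^q(B(0,r/4))}\le Cr^m\Big(r^{-1}+\sum_{n\ge0}e^{-nr/4}\Big)\|f\|_2\le Cr^{m-1}\|f\|_2 .
\]
We have $\sD u=O(|x|^\alpha)$. Integrating gradients repeatedly from $0$ gives $\partial^j\db^ku=O(|x|^{\alpha+m-\max(j,k)})$ for $(j,k)\in\cI_m'$. By the Leibniz rule, $|f|\le C\sum_{\cI_m}|A_{j,k}|r^{\alpha+m-j-k}$, and so $\|f\|_2\le Cr^{\alpha-m+1}$. Thus $\|Tu\|_{L^q(B(0,r/4))}\le Cr^\alpha$. As $\alpha>2/q$ and $Tu$ is continuous, $Tu(0)=0$.
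\end{proof}

\noindent\textbf{Proof of Theorem \ref{MT}.} By Proposition \ref{local}, for each $x_0\in D_0$ there are numbers $c_{j,k}$ such that
\begin{equation}\label{cjk}
Tu(x_0)=\sum_{(j,k)\in\cI_m'}c_{j,k}\,\partial^j\db^ku(x_0),\qquad u\in\mathcal S .
\end{equation}
Take the solutions of Theorem \ref{CGO} with the amplitudes of Lemma \ref{amplitudes}, together with the analogous solutions with phase $\bar z/h$. By \eqref{Tbound}, $he^{-z/h}Tu_h\to0$ in $L^q(D_0)$. Along a suitable sequence $h\to0$, this limit and those of Theorem \ref{CGO} hold almost everywhere, for all $2m$ families. Let $x_0$ be a point where they hold and where both matrices of amplitudes are invertible.

Suppose that $l=\max\{\max(j,k):c_{j,k}\ne0\}$ is at least $1$. Insert $u_h$ in \eqref{cjk}, multiply by $h^le^{-z/h}$ and pass to the limit. We get
\[
\sum_{k\le\min(l,m-1)}c_{l,k}\,\db^ka(x_0)=0\qquad\text{for }a=a_1,\dots,a_m .
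\]
Hence all $c_{l,k}$ vanish. The phase $\bar z/h$ shows that all $c_{j,l}$ vanish, which is a contradiction. So $Tu(x_0)=c_{0,0}u(x_0)$. The same argument, with $0$ on the left of \eqref{cjk} and $l\ge0$, shows that the vectors $\sD u_h(x_0)$ of these countably many solutions span $\C^{\cI_m'}$. Since almost every $x_0$ is admissible, continuity gives
\begin{equation}\label{cross}
u_1Tu_2=u_2Tu_1\quad\text{in }D_0,\qquad u_1,u_2\in\mathcal S .
\end{equation}

Next, for every $x_0\in D_0$ some $u\in\mathcal S$ has $u(x_0)\ne0$. Indeed, for a small disc $B$ about $x_0$, the function $u_0=1-G_0(1_BA_{0,0})$ does not vanish at $x_0$, and $f=\cL u_0$ vanishes on $B$. Cut $f$ around $x_0$ as in Step 2 above. Then $u_0-\sum_\omega G_{n\omega}f_\omega$ belongs to $\mathcal S$ and tends to $u_0$ in $W^{1,q}$ near $x_0$.

By \eqref{cross}, the local quotients $Tu/u$ therefore define $g\in H^{2m}_{\rm loc}(D_0)$ with $Tu=gu$ for all $u\in\mathcal S$. We have $g=1$ outside $\Omega$. Since $T$ is onto and the elements of $\tilde{\mathcal S}$ have no common zero in $D_0$, $g$ has no zeros. The operator $\tL g-g\cL$ involves only the indices in $\cI_m'$ and annihilates $\mathcal S$. By the spanning property it is zero. Its coefficient of $\partial^m\db^{m-1}$ gives
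\[
m\,\db g=g\,(A_{m,m-1}-\tilde A_{m,m-1}).
\]
If the right side vanishes, $g$ is holomorphic in $D_0$, and so $g=1$.\qed

\section{Proof of non-uniqueness}\label{secNU}

\noindent From now on $m\ge3$, and the notation is independent of the last two sections. The operators of Theorem \ref{NU} will be rotation invariant. We first describe the one-dimensional problem to which they lead.

For scalar or matrix functions on an interval, which is $[-5,5]$ unless stated otherwise, put
\[
\|f\|_R=\sum_{k\ge0}\frac{\|f^{(k)}\|_\infty}{R^k\,k!^{3/2}},\qquad R\ge1 .
\]
These norms are submultiplicative and decrease in $R$. They are finite on the Gevrey class of order $5/4$, from which all fixed cutoff functions are taken. We have
\begin{gather}
\|f'\|_{e^{1/n}R}\le CRn^{3/2}\|f\|_R,\qquad n\ge1,\label{G1}\\
f'=Af+g\quad\Longrightarrow\quad\|f\|_R\le\big(\|f\|_\infty+R^{-1}\|g\|_R\big)\exp\big(R^{-1}\|A\|_R\big).\label{G2}
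\end{gather}
The first follows from $(k+1)^{3/2}e^{-k/n}\le Cn^{3/2}$. For the second, regard $\|f\|_R$ as a formal power series in $1/R$. Its derivative is majorized coefficientwise by $\|f'\|_R$, hence by $\|A\|_R\|f\|_R+\|g\|_R$, and we compare with the corresponding linear equation.

A \emph{medium} is a pair $(\phi,V)$, $V=(V_0,\dots,V_{m-2})$, of smooth complex functions on $[-5,5]$ such that $\phi'$ has no zeros, $V=0$ on $[-2,2]$, and $\phi,V$ are even on $\{|t|\ge2\}$. Put $X=(\phi')^{-1}\partial_t$. For $\tau\in\C$, let $v(t,\tau)$ be the row of $m$ solutions of
\begin{equation}\label{ode}
X^mv=\tau v+\sum_{l=0}^{m-2}V_lX^lv
\end{equation}
for which the matrix with rows $v,Xv,\dots,X^{m-1}v$ is the identity at $t=-5$. On $[-2,2]$ the solutions are entire functions of $\phi(t)$, and $\phi(2)=\phi(-2)$. So this matrix takes the same value at $t=\pm2$. Since $X$ commutes with $t\mapsto-t$ on $\{|t|\ge2\}$,
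\begin{equation}\label{even}
v(t,\tau)=v(-t,\tau)\qquad\text{for }|t|\ge2 .
\end{equation}

A \emph{configuration} $\fc=(\phi,V,\sigma,r)$ consists of a medium, smooth functions $\sigma_1,\dots,\sigma_m$, and a smooth \emph{error} $r=(r_{j,k})$. Its \emph{data} are the functions
\begin{equation}\label{data}
\tau\longmapsto\int_{-5}^5e^{-\tau t}\Big(\sigma_jv+\sum_{k=0}^{m-1}r_{j,k}X^kv\Big)dt,\qquad1\le j\le m .
\end{equation}
We look for two different configurations with zero error and the same data.

Let $\gamma>0$ be small, depending only on $m$. Fix $\phi^0$ in the Gevrey class of order $5/4$, with nowhere vanishing derivative, such that
\[
\phi^0(t)=-|t|\quad\text{for }|t|\ge1,\qquad|\phi^0(t)+1|\le\gamma\quad\text{for }|t|\le1 .
\]
This curve runs along the real axis, turns round in a small loop, and retraces its path. Let $\fc^0=(\phi^0,0,\sigma^0,0)$ with $\sigma_j^0=t^{j-1}$. Write $[\fc]_R=\sum_{k\le m}\|\partial_t^k(\phi,V,\sigma)\|_R$; the error is not included. For $\Lambda\ge1$ and $3\le b\le4$, let $\mathfrak A(\Lambda,b)$ be the set of configurations such that $\fc-\fc^0$ is supported in $[-b,b]$ and $[\fc-\fc^0]_\Lambda\le\gamma_1$. Here $\gamma_1\le\gamma$ is fixed so small that $1/\phi'$ and the inverse of the Wronskian matrix $(\sigma_j^{(n)})_{n<m}$ are uniformly bounded in $\|\cdot\|_\Lambda$.

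\begin{prop}\label{iter}
There is $Q_*$ such that the following holds for all $Q\ge Q_*$, all $Q'>0$ and all $\Lambda\ge\Lambda_*(Q,Q')$. Put
\[
\delta=\Lambda^{-Q},\qquad d=(\log\Lambda)^{-1/4},\qquad\Lambda_+=\Lambda^{m+1}.
\]
Let $\fc,\tilde\fc\in\mathfrak A(\Lambda,b)$ have the same data, with $\|r\|_\Lambda\le\delta^{4m}$ and $\|\tilde r\|_\Lambda\le1$. Then there are configurations $\fc^+,\tilde\fc^+$, equal to $\fc^0$ for $|t|\ge b+3d$, whose data agree with each other and which satisfy
\begin{gather*}
[\fc^+-\fc]_{\Lambda_+}+[\tilde\fc^+-\tilde\fc]_{\Lambda_+}\le\delta^{1/2},\qquad
\|r^+\|_{\Lambda_+}+\|\tilde r^+-\tilde r\|_{\Lambda_+}\le\Lambda^{-Q'},\\
\tilde\phi^+=\tilde\phi,\qquad|\phi^+(0)-\phi(0)|\ge\delta/\Lambda .
\end{gather*}
\end{prop}

The proof is given in Section \ref{secIter}.

\medskip
\noindent\textbf{Proof of Theorem \ref{NU}.} \emph{Step 1: the iteration.} Let $\Lambda_n=\Lambda_0^{(m+1)^n}$ with $\Lambda_0$ large. Let $Q_0=\max(Q_*,2)$, and choose $Q_n\to\infty$ with $Q_n\le Q_{n+1}\le Q_n+1$ so slowly that
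\[
\Lambda_n\ge\Lambda_*(Q_n,Q_n'),\qquad Q_n'=4m(m+1)^2(Q_n+2)+1 .
\]
Start from the pair $(\fc^0,\fc^0)$ and $b=3$. Apply Proposition \ref{iter} with these parameters, exchanging the roles of the two configurations at each step. The hypotheses persist if $\Lambda_0$ is large, because $3\sum d_n<1$, $\sum\delta_n^{1/2}\le\gamma_1$ and $2\Lambda_n^{-Q_n'}\le\delta_{n+2}^{4m}$.

The $C^k$ norm of the $n$-th change of $(\phi,V,\sigma)$ is at most $C_k\Lambda_{n+1}^k\delta_n^{1/2}$, which is summable for every $k$. The errors tend to zero. In the limit we get two smooth configurations with zero error and the same data. They equal $\fc^0$ for $|t|\ge4$, and their Wronskian matrices are invertible. Also $\phi(0)\ne\tilde\phi(0)$, because $\sum_{n\ge1}\delta_n^{1/2}\le2\delta_0^2<\delta_0/\Lambda_0$. The continuous function $\phi'/\tilde\phi'$ equals $1$ near $t=-5$ but not everywhere, so $(\phi')^m\not\equiv(\tilde\phi')^m$.

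\emph{Step 2: the operators.} After a translation and a dilation, $\Omega$ contains $\{|z|\le e^3\}$. Let $t=\log|z|^2$, $\theta=z\partial$ and $\bar\theta=\bar z\db$. Let $P(t,\partial_t)$ be the monic operator of order $m$ whose transpose annihilates $\sigma_1,\dots,\sigma_m$. On $\{|t|<5\}$ put
\[
\cL=|z|^{-2m}(\phi')^m\Big[\big((\phi')^{-1}\bar\theta\big)^m-\sum_lV_l\big((\phi')^{-1}\bar\theta\big)^l+\theta-\bar\theta\Big]P(t,\theta),
\]
and define $\tL$ in the same way. These operators have the form \eqref{op} with $\cI=\cI_m\cup\{(m+1,0)\}$, and
\[
A_{m+1,0}=|z|^{-2m}z^{m+1}(\phi')^m\not\equiv\tilde A_{m+1,0}.
\]
They agree for $|t|\ge4$. Multiply the lower order coefficients of both by the same function in $C_c^\infty(-5,5)$, equal to $1$ near $[-9/2,9/2]$, and extend these coefficients by zero.

\emph{Step 3: the Cauchy data.} We work in the annulus $\mathbb A=\{|t|<9/2\}$. On an angular mode $z^{-\tau}y(t)$, $\tau\in\mathbb Z$, the operators $\bar\theta$ and $\theta$ act as $\partial_t$ and $\partial_t-\tau$. So the mode is annihilated by $\cL$ exactly when
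\[
P(t,\partial_t)(e^{-\tau t}y)=e^{-\tau t}v(t,\tau)c\qquad\text{for some }c\in\C^m .
\]
Let $\tilde y$ solve the corresponding equation for $\tL$, with the same $c$ and with $\tilde y=y$ for $t\le-4$. By \eqref{even}, $v=\tilde v$ for $|t|\ge4$. Multiply the two equations by $\sigma_j$ and $\tilde\sigma_j$ respectively, and integrate by parts over $[-4,4]$. The data \eqref{data} agree, and so do the boundary terms at $-4$. Hence the boundary terms at $4$ agree for every $j$. As the Wronskian matrix is invertible, $y$ and $\tilde y$ have the same derivatives of order less than $m$ at $4$. Thus $\tilde y=y$ for $t\ge4$ as well.

We have shown that $(\cL-\tL)u\in\tL H_0^{2m}(\mathbb A)$ for every angular mode $u$ of a solution. This subspace of $L^2(\mathbb A)$ is closed by ellipticity. So for every $u\in H^{2m}(\Omega)$ with $\cL u=0$ there is $w\in H_0^{2m}(\mathbb A)$ with $\tL(u+w)=0$. Hence $\mathcal C(\cL)\subset\mathcal C(\tL)$, and equality follows by symmetry.\qed

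\section{Proof of the iteration step}\label{secIter}

\noindent We prove Proposition \ref{iter}. A fast oscillation of the curve $\phi$ will cancel $r$ on average. It also creates oscillating errors which are much larger than $r$. At high frequency the solutions of \eqref{ode} have $m$ different growth rates. The component of an oscillating error along the fastest one is absorbed into $\sigma$. The other components are exchanged for tiny errors in both configurations, by means of a tiny change of $\tilde V$.

Constants $C,c>0$ may depend on $m,Q,Q'$, but not on $\Lambda$ or the configurations, and $\Lambda$ is large. We put
\[
K=\lceil Q'\rceil+m,\quad\xi=\Lambda^m,\quad\tau=\xi\zeta,\quad Y=X/\Lambda,\quad e_\omega=e^{i\omega\xi t},\quad\mathsf I=[-b-d,b+d].
\]
The notation $f=\cO(\epsilon)$ means $\|f\|_{C\Lambda}\le C\epsilon$. By \eqref{G1}, it implies $\xi^{-1}f'=\cO(\Lambda^{-2}\epsilon)$.

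\subsection{Removing the spectral parameter}
Let $S(t,\zeta)$ be the matrix with rows $Y^kv$, $0\le k<m$. Then
\[
YS=MS,\qquad M=J+\zeta E+\hat V .
\]
Here $J$ has ones on the superdiagonal, $E$ has a one in the lower left corner, and $\hat V=\cO(\Lambda^{-2})$ has the entries $\Lambda^{l-m}V_l$ in its last row. All other entries vanish. Apply Gronwall's inequality and \eqref{G2} to the system in which $\Lambda$ is replaced by $1+|\tau|^{1/m}$. For any medium with $\|\phi'\|_R+\|V\|_R\le C$ this gives
\begin{equation}\label{growth}
\|S^{\pm1}(\cdot,\zeta)\|_R\le C\Lambda^m\exp\big(C\Lambda|\zeta|^{1/m}\big).
\end{equation}
For a row $F(t,\zeta)$ write $\la F\ra_S=\int_{-5}^5e^{-\xi\zeta t}FS\,dt$. The data are $\la\sigma_j\bn+\br_j\ra_S$, where $\bn=(1,0,\dots,0)$ and $\br_j=(\Lambda^kr_{j,k})_{0\le k<m}$.

For a row $\bff(t)$ with compact support in $(-5,5)$, put $\bg=\bff(1+\Lambda^{1-m}\phi'E)$ and
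\[
Z_\omega\bff=\xi^{-1}\bg'+\Lambda^{1-m}\phi'\bg M(t,i\omega).
\]
Integrating the derivative of $e^{-\xi(\zeta-i\omega)t}\bg S$ and using $E^2=0$, we find
\begin{equation}\label{Z}
(\zeta-i\omega)\la e_\omega\bff\ra_S=\la e_\omega Z_\omega\bff\ra_S .
\end{equation}

\begin{lemma}\label{reduce}
Let $R\ge\Lambda$ and $|\omega|\le C$, and let $S$ belong to a medium with $\|\phi'\|_R+\|V\|_R\le C$. Let $F$ be entire in $\zeta$ and supported in a fixed compact subinterval of $(-5,5)$. Suppose that
\[
\|F\|_R\le e^{C\Lambda(1+|\zeta|^{1/m})}\ \text{ for all }\zeta,\qquad\|F\|_R\le\epsilon\ \text{ for }|\zeta-i\omega|\le R^{11/4}/\xi .
\]
Then $\la e_\omega F\ra_S=\la e_\omega\bff\ra_S$ for a row $\bff(t)$ supported in the same interval, with $\|\bff\|_{3R}\le2\epsilon+e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Write $F=\sum F_n(\zeta-i\omega)^n$ and put $\bff=\sum Z_\omega^nF_n$. By \eqref{G1},
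\[
\|Z_\omega^nF_n\|_{3R}\le(CRn^{3/2}/\xi)^n\|F_n\|_R .
\]
For $n\le R$, Cauchy's estimate on the given disc bounds this by $\epsilon(CR^{-1/4})^n$. For $n>R$, Cauchy's estimate with radius $(n/\Lambda)^m$ bounds it by $(CRn^{3/2-m})^n\le(CR^{-1/2})^n$. Now use \eqref{Z}.
\end{proof}

Call a differential operator $\sum_{n\le C}P_n(t)(\xi^{-1}\partial_t)^n$, acting between scalars or rows, \emph{standard} if $P_n=P_n^0+\cO(\Lambda^{-1})$ with $P_n^0$ independent of $t$, $\Lambda$ and the configurations. Its \emph{symbol} is $\sum P_n^0\zeta^n$ modulo $\zeta^m$. A composition of standard operators is standard, and the symbols multiply. The operator $Z_\omega$ is standard with symbol $\zeta$. For real $\omega\ne0$ and small $\zeta$, we write
\[
\lambda_\omega(\zeta)=(i\omega+\zeta)^{1/m}\qquad\text{(principal branch)}.
\]

\subsection{Oscillating errors}

\begin{lemma}\label{convert}
Let $\mathcal F\subset\R\setminus\{0\}$ be a finite set depending only on $m$ and $K$. There are a medium $(\tilde\phi,\tilde V^+)$, with matrix $\tilde S^+$, and standard operators $\Gamma_\omega$, $\omega\in\mathcal F$, on $\mathsf I$ with the following properties.
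\begin{enumerate}
\item $\tilde V^+-\tilde V=\cO(e^{-cd\Lambda})$, and it is supported in $\{b+d<|t|<b+3d\}$.
\item $\Gamma_\omega$ maps rows to scalars and has symbol $(f_0,\dots,f_{m-1})\mapsto\sum_kf_k\lambda_\omega^k$.
\item If $\bff=\cO(1)$ is supported in $\mathsf I$, there are rows $\bg,\tilde\bg=\cO(\Lambda^{-K})$, supported in $\mathsf I$ and independent of $\zeta$, such that
\begin{equation}\label{equiv}
\big\la e_\omega\big(\bff-(\Gamma_\omega\bff)\bn\big)\big\ra_S=\la e_\omega\bg\ra_S+\la e_\omega\tilde\bg\ra_{\tilde S^+}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: solutions with separated growth.} Let $\zeta$ range over small fixed discs about the points $i\omega$, $\omega\in\mathcal F$. Since $\zeta$ is not real, its $m$-th roots can be numbered so that $\operatorname{Re}\mu_1>\dots>\operatorname{Re}\mu_m$. Then $\mu_1$ is the principal root. Let $H=(\mu_\alpha^k)_{k,\alpha}$ be the Vandermonde matrix, which diagonalizes $J+\zeta E$.

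For $t'\le-2$ and $|t|\le|t'|$, put $\ell=|t'|-\max(|t|,1)$. Both $\phi(t)-\phi(t')$ and $\tilde\phi(t)-\tilde\phi(t')$ equal $\ell(1+O(\gamma))$, with an absolute implied constant. So if $\gamma$ is small in terms of $m$, and each of $x,x'$ is one of these two differences,
\begin{equation}\label{gap}
\operatorname{Re}(\mu_\alpha x-\mu_\beta x')\ge c\,\ell\qquad\text{for }\alpha<\beta .
\end{equation}
Put $t_*=-b-2d$ and $\rho_\alpha=\exp(\Lambda\mu_\alpha(\phi(t)-\phi(t_*)))$. Following the classical method of Birkhoff and Levinson, we look for column solutions $\rho_\alpha Hy$ of the system for $S$. The equations are
\[
y_\beta'=\Lambda\phi'(\mu_\beta-\mu_\alpha)y_\beta+(\Lambda\phi'H^{-1}\hat VHy)_\beta .
\]
Impose $y_\alpha(-5)=1$, $y_\beta(-5)=0$ for $\beta>\alpha$, and $y_\beta(-2)=0$ for $\beta<\alpha$. By \eqref{gap}, the resulting integral operator on $[-5,-2]$ has norm $O(\Lambda^{-1})$. So $y$ is holomorphic in $\zeta$ and differs by $O(\Lambda^{-1})$ from the $\alpha$-th coordinate vector. This remains true on $[-2,2]$, by \eqref{gap} and because $V=0$ there. It holds on $[2,5]$ by \eqref{even}, and it holds in the sense of $\cO$ by \eqref{G2}. Since $V=0$ for $t\le-b$, the difference at $t_*$ is at most $e^{-cd\Lambda}$.

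Let $U$ be the matrix with the columns $Hy$. Define $\tilde U,\tilde\rho_\alpha$ likewise from $(\tilde\phi,\tilde V)$. With $\eta=e^{-cd\Lambda}$ for a suitable fixed $c$, we have
\begin{equation}\label{U}
\begin{gathered}
U,\tilde U=H+\cO(\Lambda^{-1}),\qquad U(t_*),\tilde U(t_*)=H+O(\eta^2),\\
\rho_\beta/\rho_\alpha,\ \rho_\beta/\tilde\rho_\alpha=\cO(\eta^2)\quad\text{on }\mathsf I\text{ for }\alpha<\beta .
\end{gathered}
\end{equation}
The last bound follows from \eqref{gap} and \eqref{G2}. For any $\alpha,\beta$ these quotients are $\cO(e^{C\Lambda})$.

\emph{Step 2: the change of $\tilde V$.} Let $N=\lceil\Lambda(\log\Lambda)^{-1/2}\rceil$, so that
\begin{equation}\label{N}
N=o(d\Lambda),\qquad\Lambda=o(N\log\Lambda).
\end{equation}
Let $\mathcal P$ be the finite set of values of $\mu_\beta-\mu_\alpha$, $\alpha<\beta$, at the points $i\omega$. Fix $s>0$ such that the numbers $e^{s\kappa}$, $\kappa\in\mathcal P$, are distinct. Fix a bump function $\psi$ such that $\hat\psi(\kappa)=\int\psi(x)e^{\kappa x}dx$ does not vanish on $\mathcal P$. For $t\le0$ put
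\[
\tilde V_l^+-\tilde V_l=\Lambda^{m-l}q_l(\Lambda(t-t_*)),\qquad q_l(x)=\sum_{0\le n<N|\mathcal P|}a_{l,n}\psi(x-ns),
\]
and extend this evenly. By \eqref{N} it has the required support. Write $\rho=\operatorname{diag}(\rho_\alpha)$ and $\tilde\rho=\operatorname{diag}(\tilde\rho_\alpha)$. On $\mathsf I$,
\begin{equation}\label{Gmatrix}
\tilde\rho^{-1}\tilde U^{-1}\tilde S^+=\mathcal G(\zeta)\,\rho^{-1}U^{-1}S
\end{equation}
with $\mathcal G$ independent of $t$. Use variation of constants across the support of $q$, together with \eqref{U} and $S(t_*)=\tilde S(t_*)$. For $|a|\le\eta^{1/2}$ this gives
\[
\mathcal G=1+\mathcal G^1(a)+O(e^{CN}|a|^2+\eta^2),\qquad
\mathcal G^1_{\alpha\beta}=\frac1{m\mu_\alpha^{m-1}}\sum_{l=0}^{m-2}\mu_\beta^l\,\hat q_l(\mu_\beta-\mu_\alpha).
\]

Let $\mathsf j(\mathcal G)$ be the list of Taylor coefficients of order less than $N$ of the entries with $\alpha<\beta$, at all the points $i\omega$. We claim that $a\mapsto\mathsf j(\mathcal G^1(a))$ has a linear right inverse of norm at most $e^{CN}$. For each triple $(\omega,\alpha,\beta)$, use $\kappa=\mu_\beta-\mu_\alpha$ as a local coordinate. The ratio $\mu_\beta/\kappa$ is constant and takes one of $m-1$ values. Triples which give the same point of $\mathcal P$ have different ratios, since the point and the ratio determine the triple. By solving Vandermonde systems, we reduce the problem to prescribing the Taylor polynomials of the functions $\kappa^l\hat q_l(\kappa)$ at the points of $\mathcal P$. These points are nonzero, and $\hat q_l/\hat\psi$ is an arbitrary polynomial of degree less than $N|\mathcal P|$ in $e^{s\kappa}$. So this is Hermite interpolation, with multiplicity $N$ at fixed nodes, of functions holomorphic on fixed discs about the nodes. Hermite's contour integral formula bounds the interpolating polynomial by $C^N$ times the supremum of these functions. This proves the claim.

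Write $a(\by)$ for the right inverse. The map $\by\mapsto\by-\mathsf j(\mathcal G(a(\by))-\eta J)$ sends the ball $\{|\by|_\infty\le2\eta\}$ into itself, because $e^{CN}\eta^2\le\eta$. By Brouwer's theorem we can choose $a$, with $|a|\le e^{CN}\eta$, so that
\begin{equation}\label{jet}
(\mathcal G-\eta J)_{\alpha\beta}\ \text{ vanishes to order $N$ at each $i\omega$, for }\alpha<\beta .
\end{equation}
Assertion (1) follows from \eqref{N}.

\emph{Step 3: exchanging the slower components.} Fix $\omega$, and call $\{|\zeta-i\omega|\le\Lambda^{-1/5}\}$ the small disc. A bounded holomorphic function on the fixed disc which vanishes to order $N$ at $i\omega$ is $O((C\Lambda^{-1/5})^N)$ on the small disc. By \eqref{N}, this beats every factor $e^{C\Lambda}$.

Let $u^\alpha,\tilde u^\alpha$ be the rows of $U^{-1},\tilde U^{-1}$. For $\alpha\ge2$, row $\alpha-1$ of \eqref{Gmatrix} reads
\[
u^\alpha=\frac{\rho_\alpha}{\eta\tilde\rho_{\alpha-1}}\tilde u^{\alpha-1}\tilde S^+S^{-1}
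-\sum_\beta(\mathcal G-\eta J)_{\alpha-1,\beta}\frac{\rho_\alpha}{\eta\rho_\beta}u^\beta .
\]
On the small disc the sum is $\cO(\eta)$: use \eqref{U} for $\beta<\alpha$ and \eqref{jet} for $\beta\ge\alpha$. Let $\bp$ be the first column of $U$, normalized so that $\bn\bp=1$. The first column of $(1-\bp\bn)U$ vanishes, so the rows of $1-\bp\bn$ are combinations of $u^2,\dots,u^m$ with coefficients $\cO(1)$. Thus, on $\mathsf I$,
\[
1=\bp\bn+B+\tilde B\,\tilde S^+S^{-1},
\]
where $\tilde B=\cO(\eta)$ on the fixed disc and $B=\cO(\eta)$ on the small disc. Replace $\bp$ and $\tilde B$ by their Taylor polynomials of degree $N-1$ at $i\omega$, and redefine $B$ so that the identity still holds. All three are now entire. They have the growth required in Lemma \ref{reduce}, by \eqref{growth}, and $B,\tilde B$ are still $\cO(\eta)$ on the small disc.

Multiply the identity by $\bff$ on the left and by $S$ on the right. Apply Lemma \ref{reduce} with $R=C\Lambda$ to $\la e_\omega\bff B\ra_S$ and to $\la e_\omega\bff\tilde B\ra_{\tilde S^+}$. Apply \eqref{Z} to the term containing $\bp=\sum\bp_n(\zeta-i\omega)^n$. For $n<N$ we have $\|Z_\omega^n(\bff\bp_n\bn)\|_{C\Lambda}\le C(C\Lambda^{-1/2})^n$. It follows that $\la e_\omega(\bff-\Pi\bff)\ra_S$ has the form of the right side of \eqref{equiv}, where
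\[
\Pi\bff=\sum_{n\le2K}Z_\omega^n(\bff\bp_n\bn).
\]
The operator $\Pi$ is standard, with symbol $\bff\mapsto(\sum f_k\lambda_\omega^k)\bn$. It fixes every row $f(t)\bn$, because $\bn\bp=1$. It maps a row of size $\cO(\epsilon)$ to such a row plus $\cO(\epsilon/\Lambda)$. Let $\Gamma_\omega\bff$ be the first entry of $\Pi^K\bff$. Then $\Pi^K\bff=(\Gamma_\omega\bff)\bn+\cO(\Lambda^{-K})$, and (2) and (3) follow.
\end{proof}

\subsection{The averaged effect of an oscillation}
We shall take $\phi^+=\phi+w/\Lambda$. Here $w=\sum w_\omega e_\omega$ has finitely many frequencies, depending only on $m$, and amplitudes $w_\omega=\cO(\delta)$ supported in $\mathsf I$. Products of such sums are expanded formally, and $(\cdot)_\omega$ denotes the coefficient of $e_\omega$. Let $\mathcal F$ be the set of nonzero sums of at most $K$ frequencies of $w$.

We shall see that the new matrix $S^+$ is close to the Taylor series $\sum w^lY^lS/l!$. We have $Y^lS=C_lS$, where
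\begin{equation}\label{Cl}
C_0=1,\qquad C_{l+1}=YC_l+C_lM .
\end{equation}
For $l\le K$, $C_l$ is a polynomial in $\zeta$ whose coefficients differ from those of $(J+\zeta E)^l$ by $\cO(\Lambda^{-2})$. So \eqref{Z} provides standard operators $\mathcal B_{\omega,l}$, with symbols $\bn(J+(i\omega+\zeta)E)^l$, such that
\[
\la e_\omega f\bn C_l\ra_S=\la e_\omega\mathcal B_{\omega,l}f\ra_S
\]
for scalars $f$ supported in $\mathsf I$. The symbol of $\Gamma_\omega\mathcal B_{\omega,l}$ is $\lambda_\omega^l$.

Given $\varsigma^0=\cO(1)$, regarded as having frequency zero, define for $1\le\nu\le K$
\begin{equation}\label{recursion}
\bff^\nu_\omega=\sum_{l=1}^\nu\frac1{l!}\mathcal B_{\omega,l}\big(w^l\varsigma^{\nu-l}\big)_\omega,\qquad
\varsigma^\nu=-\sum_{\omega\ne0}e_\omega\Gamma_\omega\bff^\nu_\omega .
\end{equation}
The superscripts on $\varsigma$ and $\bff$ are indices, and $\bff_\omega^\nu=\cO(\delta^\nu)$. By Lemma \ref{convert},
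\begin{equation}\label{mean}
\Big\la\sum_{0\le l\le\nu\le K}\frac{w^l}{l!}\varsigma^{\nu-l}\bn C_l\Big\ra_S
=\Big\la\varsigma^0\bn+\sum_{\nu=1}^K\bff_0^\nu+\bg\Big\ra_S+\la\tilde\bg\ra_{\tilde S^+},
\end{equation}
where $\bg,\tilde\bg$ are supported in $\mathsf I$ and $\|\bg\|_\xi+\|\tilde\bg\|_\xi\le C\Lambda^{-K}$.

\begin{lemma}\label{solve}
We can choose $w$ as above, even on $\{|t|\ge2\}$ and with $|w(0)|\ge\delta$, and functions $\varsigma_j^0=\sigma_j+\cO(\delta)$, equal to $\sigma_j$ outside $[-b,b]$, such that
\begin{equation}\label{goal}
\varsigma_j^0\bn+\sum_{\nu=1}^K\bff^\nu_{0,j}=\sigma_j\bn+\br_j+\cO(\Lambda^{-K}),\qquad1\le j\le m .
\end{equation}
Here $\bff_{0,j}^\nu$ is given by \eqref{recursion} with $\varsigma^0=\varsigma^0_j$.
\end{lemma}

\begin{proof}
\emph{Step 1: one cell.} For $1\le l<m$ and $\omega\ne0$, a \emph{cell} of type $(l,\omega)$ is a function
\[
\delta\chi\,e_{-\omega}+\delta^{-l}a\,e_{l\omega},\qquad\chi=1\text{ near }\operatorname{supp}a .
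\]
We call the first term the \emph{pump} and the second the \emph{signal}. Run the recursion \eqref{recursion} formally for one cell, with $\chi=\varsigma^0=1$, with $a$ constant, and with each operator replaced by its symbol. The part of $\sum_\nu\bff_0^\nu$ which is linear in $a$ comes from $\nu=l+1$. Write its entries as
\[
a\sum_{n<m}c_{n,k}(l,\omega)\zeta^n,\qquad0\le k<m .
\]
For $k\ge1$, the $k$-th entry is the linear part of $(w^k\varsigma^{l+1-k})_0/k!$. Hence $c_{n,k}(l,\omega)$ is positively homogeneous in $\omega$ of degree $(l+1-k)/m-n$. Also $c_{n,k}(l,-\omega)=\overline{c_{n,k}(l,\omega)}$.

We claim that the $2m(m-1)$ functions
\begin{equation}\label{indep}
(l,\omega)\longmapsto c_{n,k}(l,\pm\omega),\qquad0\le n<m,\quad1\le k<m,
\end{equation}
are linearly independent. For fixed $l$, different pairs $(n,k)$ have different degrees of homogeneity. So it suffices to show, for each $(n,k)$, that neither $\operatorname{Re}c_{n,k}(l,1)$ nor $\operatorname{Im}c_{n,k}(l,1)$ vanishes for all $l$. The recursion gives
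\[
(\varsigma^1)_{\omega}=-\lambda_{\omega}w_{\omega},\qquad
(\varsigma^2)_{\omega}=-\lambda_{\omega}(w\varsigma^1)_{\omega}-\tfrac12\lambda_{\omega}^2(w^2)_{\omega}
\]
at every nonzero frequency. Therefore, modulo $\zeta^m$,
\begin{align*}
\sum_nc_{n,k}(k,1)\zeta^n&=-(\lambda_k+k\lambda_{-1})/k!,\\
\sum_nc_{n,1}(2,1)\zeta^n&=(\lambda_1\lambda_{-1}+\lambda_1\lambda_2+\lambda_{-1}\lambda_{-2})-\lambda_1^2-\tfrac12\lambda_{-2}^2 .
\end{align*}
The bracket in the second line has real Taylor coefficients. With $x=1/m-n$ and $y=2/m-n$, we obtain
\begin{align*}
-k!\,c_{n,k}(k,1)&=\binom{1/m}{n}\Big((k^x+k)\cos\frac{\pi x}2+i(k^x-k)\sin\frac{\pi x}2\Big),\\
-\operatorname{Im}c_{n,1}(2,1)&=\binom{2/m}{n}(1-2^{y-1})\sin\frac{\pi y}2 .
\end{align*}
Since $m\ge3$, neither $x$ nor $y$ is an integer. The first line has nonzero real part for all $k$, and nonzero imaginary part for $k\ge2$. The second line is nonzero. This proves the claim.

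\emph{Step 2: the ansatz.} By the claim, we can choose $m(m-1)$ \emph{inner} types $(l_p,\omega_p)$ for which the square matrix $(c_{n,k}(l_p,\omega_p))$, $k\ge1$, is invertible. We can also choose $2m(m-1)$ \emph{outer} types for which the square matrix $(c_{n,k}(l_p,\pm\omega_p))$, $k\ge1$, is invertible. After a small perturbation, all the $\omega_p$ together are rationally independent.

Our unknown is a matrix function $\bz=(z_{n,k})_{0\le n,k<m}=\cO(\delta^{3m})$ supported in $[-b,b]$. Fix a cutoff $\chi_0$, supported in $(-3/2,3/2)$ and equal to $1$ on $[-1,1]$. Define amplitudes $a_p$ by the following equations, for $k\ge1$:
\begin{align*}
\sum_{p\text{ inner}}c_{n,k}(l_p,\omega_p)a_p&=\chi_0z_{n,k},\\
\sum_{p\text{ outer}}c_{n,k}(l_p,\pm\omega_p)a_p(t)&=\big((1-\chi_0)z_{n,k}\big)(\pm t),\qquad t>0 .
\end{align*}
The outer amplitudes are zero for $t\le0$. Give the inner cells a fixed cutoff supported in $(-2,2)$ and equal to $1$ on $[-3/2,3/2]$. Give the outer cells a cutoff of size $\cO(1)$, supported in $(1/2,b+d)$ and equal to $1$ near $[1,b]$. Let $w$ be the sum of the inner cells, the outer cells, and the images of the outer cells under $t\mapsto-t$. These images are cells of type $(l_p,-\omega_p)$.

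Then $w$ is even on $\{|t|\ge2\}$, its amplitudes are $\cO(\delta)$, and $w(0)=m(m-1)\delta+O(\delta^2)$. For $k\ge1$, the sum of $c_{n,k}a$ over all cells is $z_{n,k}$. To handle $k=0$, put
\[
\varsigma_j^0=\sigma_j+\sum_{n<m}\Big(z_{n,0}-\sum_{\rm cells}c_{n,0}\,a\Big)\xi^{-n}\sigma_j^{(n)} .
\]

\emph{Step 3: solving for $\bz$.} Each term of $\bff_{0,j}^\nu$ arises from $\varsigma_j^0$ by multiplying by amplitudes of $w$ and applying standard operators, with frequencies adding up to zero. Near any point, the frequencies of the pumps which are present are rationally independent, because an outer cell and its image have disjoint supports. So every nonzero term contains a signal. A term with exactly one signal, from a cell of type $(l,\omega)$, contains exactly $l$ pumps, all from the same cell. In such a term the powers of $\delta$ cancel, the cutoff plays no role, and a derivative $\xi^{-1}\partial_t$ falling on $a$ gains a factor $\Lambda^{-2}$. Consequently
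\[
(\varsigma_j^0-\sigma_j)\bn+\sum_\nu\bff_{0,j}^\nu=\sum_{n\le C}\mathbf m_n(\bz)\,\xi^{-n}\sigma_j^{(n)},
\]
where the rows $\mathbf m_n$ are differential polynomials in $\bz$ without constant term, independent of $j$. Their linear parts preserve the size $\cO(\epsilon)$. For $n<m$, the linear part differs from the row $(z_{n,k})_k$ by $\cO(\epsilon/\Lambda)$ when $\bz=\cO(\epsilon)$. In the nonlinear terms, each factor $\bz$ comes with a factor of size at most $\delta^{1-m}$.

We have $\sigma_j^{(m)}=\cO(1)$, and the inverse of the Wronskian matrix is $\cO(1)$. So for $n\ge m$ we can write $\xi^{-n}\sigma_j^{(n)}$ as a combination of the $\xi^{-n'}\sigma_j^{(n')}$, $n'<m$, with coefficients $\cO(\xi^{-1})$ independent of $j$. Likewise $\br_j=\sum_{n<m}\by_n\xi^{-n}\sigma_j^{(n)}$, with $\by=\cO(\xi^m\delta^{4m})=\cO(\delta^{3m})$ if $Q_*\ge m$. Thus \eqref{goal} follows from
\[
\bz+\mathcal R(\bz)=\by+\cO(\Lambda^{-K}),
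\]
where $\mathcal R$ is a differential polynomial with $\mathcal R(0)=0$. If $\bz,\bz'=\cO(\delta^{3m})$ and $\bz-\bz'=\cO(\epsilon)$, then $\mathcal R(\bz)-\mathcal R(\bz')=\cO(\epsilon/\Lambda)$. Hence $K$ iterations of $\bz\mapsto\by-\mathcal R(\bz)$, starting from $0$, give the required $\bz$. Its support stays in $[-b,b]$.
\end{proof}

\subsection{The new configurations}\mbox{}

\smallskip
\noindent\textbf{Proof of Proposition \ref{iter}.} Take $Q_*=4m(m+4)$ and $n=\lceil\xi^2\rceil$. With the choices of Lemmas \ref{convert} and \ref{solve}, put
\[
\phi^+=\phi+\frac w\Lambda,\qquad V^+=\sum_{l<n}\frac{w^l}{l!}Y^lV,\qquad\sigma_j^+=\sum_{\nu=0}^K\varsigma_j^\nu,\qquad\tilde\phi^+=\tilde\phi,\qquad\tilde\sigma^+=\tilde\sigma .
\]
We have $\|w\|_\xi\le C\delta$ and $\|w'\|_\xi\le C\delta\xi$. By \eqref{G1} and \eqref{Cl},
\begin{equation}\label{high}
\|Y^lV\|_\xi+\|C_l\|_\xi\le(Cn^{3/2})^l\le\xi^{4l},\qquad1\le l\le n+1,\quad|\zeta|\le\xi^2 .
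\end{equation}
It follows that $(\phi^+,V^+)$ is a medium and $[\fc^+-\fc]_{\Lambda_+}\le C\delta\xi^{m+4}$. Together with Lemma \ref{convert}(1), this gives all the assertions except those about the errors and the data.

Let $S^+,M^+$ belong to $(\phi^+,V^+)$, and put $S^\sharp=\sum_{l\le n}w^lY^lS/l!$. Since $\partial_t=\Lambda\phi'Y$,
\[
\partial_tS^\sharp=\Lambda(\phi^+)'\sum_{l<n}\frac{w^l}{l!}Y^l(MS)+\Lambda\phi'\frac{w^n}{n!}C_{n+1}S .
\]
By the Leibniz rule, the sum differs from $M^+S^\sharp$ only by terms of degree at least $n$ in $w$. So \eqref{high} gives $\partial_tS^\sharp=\Lambda(\phi^+)'M^+S^\sharp+\mathcal ES$, with $\|\mathcal E\|_\xi\le2^{-n}$ for $|\zeta|\le\xi^2$. Variation of constants and \eqref{growth} yield
\[
\|(S^+-S^\sharp)S^{-1}\|_\xi\le2^{-n}e^{C\Lambda^3}\le e^{-\Lambda},\qquad|\zeta|\le\xi^2 .
\]
Hence $W=S^+S^{-1}$ satisfies
\[
\Big\|W-\sum_{l\le K}\frac{w^l}{l!}C_l\Big\|_\xi\le C\Lambda^{-K},\qquad\|W^{-1}\|_\xi\le C,\qquad|\zeta|\le\xi^2 .
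\]
Moreover $W=1$ outside $\mathsf I$, by \eqref{even}. Combining this with \eqref{mean} and \eqref{goal}, we obtain the exact identity
\[
\la\sigma_j^+\bn\ra_{S^+}=\la\sigma_j^+\bn W\ra_S=\la\sigma_j\bn+\br_j\ra_S+\la F_jW^{-1}\ra_{S^+}+\la\tilde\bg_j\ra_{\tilde S^+}.
\]
Here $F_j$ is entire and supported in $\mathsf I$, and $\|F_j\|_\xi\le C\Lambda^{-K}$ for $|\zeta|\le\xi^2$. By \eqref{growth}, $F_jW^{-1}$ has the growth required in Lemma \ref{reduce}. That lemma, with $R=\xi$ and $\omega=0$, gives $\br_j^+$ supported in $\mathsf I$ such that $\|\br_j^+\|_{3\xi}\le C\Lambda^{-K}$ and
\begin{equation}\label{final1}
\la\sigma_j^+\bn+\br_j^+\ra_{S^+}=\la\sigma_j\bn+\br_j\ra_S+\la\tilde\bg_j\ra_{\tilde S^+}.
\end{equation}

For the second configuration, consider
\[
\tilde F_j=(\tilde\sigma_j\bn+\tilde\br_j)\big(\tilde S(\tilde S^+)^{-1}-1\big).
\]
By \eqref{even} it is supported in $\{|t|\le b+3d\}$. By variation of constants, \eqref{growth} and Lemma \ref{convert}(1), it is $\cO(\exp(-cd\Lambda+C\Lambda|\zeta|^{1/m}))$. On the disc of Lemma \ref{reduce} with $R=C\Lambda$ and $\omega=0$, we have $\Lambda|\zeta|^{1/m}\le C\Lambda^{11/12}=o(d\Lambda)$. So $\la\tilde F_j\ra_{\tilde S^+}=\la\tilde\bff_j\ra_{\tilde S^+}$ for some $\tilde\bff_j=\cO(\Lambda^{-K})$ supported in the same interval. Put $\tilde\br_j^+=\tilde\br_j+\tilde\bff_j+\tilde\bg_j$. Then
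\begin{equation}\label{final2}
\la\tilde\sigma_j\bn+\tilde\br_j^+\ra_{\tilde S^+}=\la\tilde\sigma_j\bn+\tilde\br_j\ra_{\tilde S}+\la\tilde\bg_j\ra_{\tilde S^+}.
\end{equation}
The right sides of \eqref{final1} and \eqref{final2} agree, so the new configurations have the same data. Finally,
\[
\|r^+\|_{\Lambda_+}+\|\tilde r^+-\tilde r\|_{\Lambda_+}\le C\Lambda^{-K}\le\Lambda^{-Q'}.
\]
This completes the proof of Proposition \ref{iter}, and with it that of Theorem \ref{NU}.\qed

\begin{thebibliography}{AGTU13}

\bibitem[AGTU13]{AGTU} P.~Albin, C.~Guillarmou, L.~Tzou and G.~Uhlmann, Inverse boundary problems for systems in two dimensions, \emph{Ann. Henri Poincar\'e} 14 (2013); arXiv:1105.4565.

\bibitem[AP06]{AP} K.~Astala and L.~P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, \emph{Ann. of Math.} 163 (2006), 265--299.

\bibitem[BKP23]{BKP} R.~Bansal, V.~P.~Krishnan and R.~R.~Pattar, Determination of lower order perturbations of a polyharmonic operator in two dimensions, \emph{J. Inverse Ill-Posed Probl.}, doi:10.1515/jiip-2023-0067; arXiv:2309.06048.

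\bibitem[BKS21]{BKS} S.~Bhattacharyya, V.~P.~Krishnan and S.~K.~Sahoo, Unique determination of anisotropic perturbations of a polyharmonic operator from partial boundary data, arXiv:2111.07610.

\bibitem[Buk08]{Buk} A.~L.~Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, \emph{J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.

\bibitem[Cal80]{C} A.~P.~Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., 1980, 65--73.

\bibitem[CW26]{CW} C.~I.~C\^arstea and J.-N.~Wang, Uniqueness for the inverse Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$, arXiv:2609.28046.

\bibitem[Fei26]{F} A.~Feizmohammadi, The planar Calder\'on problem for $L^p$ potentials, arXiv:2609.28047.

\bibitem[GGS10]{GGS} F.~Gazzola, H.-C.~Grunau and G.~Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.

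\bibitem[GT11]{GT} C.~Guillarmou and L.~Tzou, Identification of a connection from Cauchy data on a Riemann surface with boundary, \emph{Geom. Funct. Anal.} 21 (2011), 393--418.

\bibitem[Ike91]{Ik} M.~Ikehata, A special Green's function for the biharmonic operator and its application to an inverse boundary value problem, \emph{Comput. Math. Appl.} 22 (1991), 53--66.

\bibitem[KLU14]{KLU} K.~Krupchyk, M.~Lassas and G.~Uhlmann, Inverse boundary value problems for the perturbed polyharmonic operator, \emph{Trans. Amer. Math. Soc.} 366 (2014), 95--112.

\bibitem[LLS20]{LLS} M.~Lassas, T.~Liimatainen and M.~Salo, The Poisson embedding approach to the Calder\'on problem, \emph{Math. Ann.} 377 (2020), 19--67.

\bibitem[Nac96]{N} A.~I.~Nachman, Global uniqueness for a two-dimensional inverse boundary value problem, \emph{Ann. of Math.} 143 (1996), 71--96.

\bibitem[Nas54]{Nash} J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

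\bibitem[Ope26]{OAI} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Pli61]{P} A.~Pli\'s, A smooth linear elliptic differential equation without any solution in a sphere, \emph{Comm. Pure Appl. Math.} 14 (1961), 599--617.

\bibitem[SS23]{SS} S.~K.~Sahoo and M.~Salo, The linearized Calder\'on problem for polyharmonic operators, \emph{J. Differential Equations} 360 (2023); arXiv:2207.05803.

\bibitem[SU87]{SU} J.~Sylvester and G.~Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

\end{thebibliography}
\end{document}
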